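\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dv}{\,d\mathrm{vol}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\CAP}{\mathrm{Cap}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\rr}{\mathbb{R}}

\begin{document}

\title[Volume growth and parabolicity by truncation]{Volume growth and parabolicity of drifted Laplacians: a proof by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
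Pessoa, Pigola and Setti proved that a drifted Laplacian on a complete manifold is parabolic if it has an invariant measure of moderate growth for which the non-symmetric part of the drift is square integrable. We give a short proof, in which a supersolution $u$ is tested against the single function $(\varphi-u)_+$, with $\varphi$ a cut-off. It uses no Green function, capacity, mollification kernel or semigroup, and no equation has to be solved. We also give a short proof of their characterization of parabolicity by the Green function, the Laplacian capacity and the Green formula.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\la\cdot,\cdot\ra)$ be a connected $m$-dimensional Riemannian manifold without boundary. A smooth measure $d\mu=e^{-f}\dv$ determines the weighted divergence $\dive_f Z=e^{f}\dive(e^{-f}Z)$ and the symmetric operator $\Delta_f=\dive_f\nabla$. When $M$ is complete, it is classical that slow growth of $\mu$ forces nonnegative $f$-superharmonic functions to be constant (see e.g. \cite{Gr}).

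For a general smooth vector field $X$, the drifted Laplacian
\[
\Delta_Xu=\Delta u-\la X,\nabla u\ra
\]
has no symmetrizing measure. In the recent paper \cite{PPS}, L.F. Pessoa, S. Pigola and A.G. Setti showed that the volume test survives if volumes are computed with a suitable invariant measure. The purpose of this note is to derive their theorem directly from the definition of a weak supersolution.

\subsection{Main results}
The manifold $M$ is \emph{$X$-parabolic} if every weak solution $0\le u\in C^0(M)\cap W^{1,2}_{loc}(M)$ of $\Delta_Xu\le0$ is constant. A positive Radon measure $\mu$ is \emph{$X$-invariant} if $\int_M\Delta_X\varphi\,d\mu=0$ for all $\varphi\in C_c^\infty(M)$. Throughout, $d\mu=e^{-f}\dv$ is such a measure, with $f\in C^\infty(M)$. The formal adjoint of $\Delta_X$ in $L^2(\mu)$ is then $\Delta_{X_\mu}$, where $X_\mu=2\nabla f-X$. As in \cite{PPS}, we call $\mu$ \emph{canonical} if it has finite $L^2$-defect:
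\[
\delta\doteq\|X-\nabla f\|_{L^2(\mu)}<+\infty .
\]
Write $\HH^{m-1}_f=e^{-f}\HH^{m-1}$ for the weighted Hausdorff measure. The main theorem is the following, \cite[Theorem 5.10]{PPS}.

\begin{theoremA}[Pessoa--Pigola--Setti]\label{th:A}
Let $M$ be complete and let $\mu$ be a canonical measure for $\Delta_X$. Assume that, for some $o\in M$,
\begin{equation}\label{eq:growth}
\int^{+\infty}\frac{dt}{\HH^{m-1}_f(\partial B_t(o))}=+\infty .
\end{equation}
Then $M$ is $X$-parabolic and $X_\mu$-parabolic, and every $X$-invariant measure is a constant multiple of $\mu$.
\end{theoremA}

In \cite{PPS} this is deduced from a characterization of parabolicity which is of independent interest. To state it, let $g_X$ be the minimal Green function of $\Delta_X$ and, for a compact set $K$, put
\[
\CAP_{X,\mu}(K)=\inf\Big\{\int_M|\Delta_X\varphi|\,d\mu:\ \varphi\in C_c^\infty(M),\ \varphi\ge1\text{ near }K\Big\}.
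\]
We do not use the characterization to prove Theorem \ref{th:A}. However, it too has a short proof, which we include.

\begin{theoremA}[Pessoa--Pigola--Setti]\label{th:B}
Let $\mu$ be any $X$-invariant measure on a possibly incomplete manifold $M$. Then each of the following properties implies the others.
\begin{itemize}
\item[1.] $M$ is $X$-parabolic.
\item[2.] $g_X\equiv\infty$.
\item[3.] $\CAP_{X,\mu}$ vanishes on all compact sets.
\item[4.] The Green formula $\int_M\Delta_Xw\,d\mu=0$ holds whenever $w\in L^\infty(M)$, $\Delta_Xw\in L^1_{loc}(M)$ and $(\Delta_Xw)_+\in L^1(\mu)$.
\end{itemize}
\end{theoremA}

\subsection{Earlier proofs and related work}
The proof of Theorem \ref{th:A} in \cite{PPS} starts from the equilibrium potentials of $\Delta_f$, smooths them with an $L^1$ control on the Laplacian, concludes that $\CAP_{X,\mu}$ vanishes, and applies Theorem \ref{th:B}. The smoothing, which is needed again for Theorem \ref{th:B}, is a non-symmetric version of the Green kernel mollification of \cite{PVV}. For the Laplacian capacity in the symmetric case, see \cite{BMP,GPS}.

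The closest earlier approach known to us is that of M. Gim and G. Trutnau, \cite[Sections 2.1 and 3.1]{GiT}. They proved a cut-off criterion for the recurrence of generalized Dirichlet forms, and derived volume tests for divergence-free drifts on Euclidean domains. Their argument uses the semigroup and resolvent of the form, a bounded potential in the extended Dirichlet space, and irreducibility. Lemma \ref{lem:test} below should be regarded as an elliptic counterpart of their criterion, proved without these objects. For invariant \emph{probability} measures, uniqueness under integrability conditions on $X-\nabla f$ is treated in \cite[Chapter 4]{BKRS}.

Our ingredients are classical. Testing with the positive part of a difference is Stampacchia's method for the weak maximum principle (cf. \cite[Section 8.1]{GT}). Superlevel sets of the difference between a cut-off and a bounded function occur in the proof of the Green formula in \cite{PPS}, which follows A. Grigor'yan and J. Masamune, \cite{GM}. The radial cut-offs are the usual ones from capacity estimates, \cite{Gr}, and the defect enters through the Cauchy--Schwarz inequality, as it does in \cite{PPS}. Our contribution is the observation that truncation leads from these Lipschitz cut-offs to the Liouville property in one step.

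\subsection{Organization of the paper}
Section \ref{sec:test} contains the truncation argument, and Section \ref{sec:volume} completes the proof of Theorem \ref{th:A}. Green functions appear only in Section \ref{sec:green}, where we prove Theorem \ref{th:B}.

\section{Invariant measures and a test for parabolicity}\label{sec:test}

\subsection{The bilinear form of an invariant measure}
We write $\|\cdot\|_p$ for the norm of $L^p(\mu)$, and $W^{1,2}_c(M)$ for the Sobolev functions with compact support. Set
\[
Y=X-\nabla f,\qquad\text{so that}\qquad \Delta_X=\Delta_f-\la Y,\nabla\,\cdot\,\ra .
\]
Since $\int_M\Delta_f\varphi\,d\mu=0$ for $\varphi\in C_c^\infty(M)$, the invariance of $\mu$ means exactly that $\dive_fY=0$. Integration by parts then shows that the adjoint of $\Delta_X$ is $\Delta_f+\la Y,\nabla\,\cdot\,\ra=\Delta_{X_\mu}$. Thus passing from $X$ to $X_\mu$ only changes the sign of $Y$. In particular, $\mu$ is also $X_\mu$-invariant, with the same defect.

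For $u\in W^{1,2}_{loc}(M)$ and $v\in W^{1,2}_c(M)$, define
\[
\E(u,v)=\int_M\la\nabla u,\nabla v+vY\ra\,d\mu .
\]
If $u$ is smooth, then $\E(u,v)=-\int_Mv\,\Delta_Xu\,d\mu$. In general, the weak inequality $\Delta_Xu\le0$ says that $\E(u,v)\ge0$ for every $v\ge0$ in $C_c^\infty(M)$ or, by density, in $W^{1,2}_c(M)$. Finally, $\dive_fY=0$ gives $\int_M\la Y,\nabla(v^2)\ra\,d\mu=0$, that is,
\begin{equation}\label{eq:diagonal}
\E(v,v)=\|\nabla v\|_2^2\qquad\text{for all }v\in W^{1,2}_c(M).
\end{equation}

\subsection{The truncation argument}
By a \emph{cut-off sequence} we mean a sequence of compactly supported Lipschitz functions $\varphi_j:M\to[0,1]$ such that, on each compact set, $\varphi_j\equiv1$ for all large $j$.

\begin{lemma}\label{lem:test}
Assume that there are a cut-off sequence $\varphi_j$ and positive numbers $\varepsilon_j\to0$ such that
\begin{equation}\label{eq:test}
\E(\varphi_j,v)\le\varepsilon_j\,(1+\|\nabla v\|_2)\qquad\text{for all }v\in W^{1,2}_c(M)\text{ with }0\le v\le1 .
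\end{equation}
Then $M$ is $X$-parabolic.
\end{lemma}

\begin{proof}
Let $0\le u\in C^0(M)\cap W^{1,2}_{loc}(M)$ satisfy $\Delta_Xu\le0$, and put
\[
v_j=(\varphi_j-u)_+ .
\]
Then $0\le v_j\le\varphi_j\le 1$ and $v_j\in W^{1,2}_c(M)$. Almost everywhere on $\{v_j>0\}$ we have $\nabla v_j=\nabla\varphi_j-\nabla u$, and almost everywhere on $\{v_j=0\}$ we have $\nabla v_j+v_jY=0$. Hence, by \eqref{eq:diagonal},
\[
\|\nabla v_j\|_2^2=\E(v_j,v_j)=\E(\varphi_j,v_j)-\E(u,v_j)\le\E(\varphi_j,v_j)\le\varepsilon_j(1+\|\nabla v_j\|_2),
\]
which forces $\|\nabla v_j\|_2\to0$. On any precompact open set, $v_j=(1-u)_+$ for large $j$. Therefore $(1-u)_+$ has zero gradient, and $\min(u,1)$ is constant. Applying this to $u/k$ shows that $\min(u,k)$ is constant for every $k>0$. So $u$ is constant.
\end{proof}

\section{Canonical measures of moderate growth}\label{sec:volume}

\begin{proof}[Proof of Theorem \ref{th:A}]
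Let $\rho=d(o,\cdot)$ and $A(t)=\HH^{m-1}_f(\partial B_t(o))$. Fix an integer $j\ge1$. By \eqref{eq:growth} and monotone convergence, we can take $R>j$ so large that the bounded function
\[
a(t)=\frac{\mathbf 1_{[j,R]}(t)}{A(t)+1/R}\qquad\text{satisfies}\qquad I\doteq\int_0^\infty a(t)\,dt\ge j .
\]
Define
\[
\varphi_j(x)=\frac1I\int_{\rho(x)}^\infty a(t)\,dt .
\]
This function is Lipschitz, takes values in $[0,1]$ and equals $1$ on $B_j(o)$. It vanishes outside $\bar B_R(o)$, which is compact by completeness. Thus $\varphi_j$ is a cut-off sequence. The co-area formula and the inequality $aA\le1$ give
\[
\|\nabla\varphi_j\|_2^2=\frac1{I^2}\int_0^\infty a(t)^2A(t)\,dt\le\frac1I\le\frac1j .
\]
If $v\in W^{1,2}_c(M)$ and $0\le v\le1$, the Cauchy--Schwarz inequality now yields
\[
\E(\varphi_j,v)\le\|\nabla\varphi_j\|_2\,\|\nabla v+vY\|_2\le\frac{\|\nabla v\|_2+\delta}{\sqrt j}.
\]
By Lemma \ref{lem:test}, $M$ is $X$-parabolic. Replacing $Y$ with $-Y$ shows that $M$ is $X_\mu$-parabolic.

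Finally, let $\nu$ be another $X$-invariant measure. By elliptic regularity (Weyl's lemma), $d\nu=h\,d\mu$ for a smooth function $h\ge0$, and the invariance of $\nu$ reads $\Delta_{X_\mu}h=0$. Hence $h$ is constant.
\end{proof}

\begin{remark}\label{rmk:flux}
The proof sees only the radial part of $Y$, and it can accommodate an infinite defect. Let
\[
F(t)=\int_{\partial B_t(o)}|\la Y,\nabla\rho\ra|\,d\HH^{m-1}_f .
\]
The conclusions of Theorem \ref{th:A} hold for any invariant measure on a complete manifold such that
\begin{equation}\label{eq:flux}
\int_{\{t\ge j\,:\,F(t)\le1/j\}}\frac{dt}{A(t)}=+\infty\qquad\text{for every }j\ge1 .
\end{equation}
Indeed, in the definition of $a$, replace $[j,R]$ with $[j,R]\cap\{F\le1/j\}$. We still get $\|\nabla\varphi_j\|_2^2\le1/j$, and now
\[
\int_M|\la Y,\nabla\varphi_j\ra|\,d\mu=\frac1I\int_0^\infty a(t)F(t)\,dt\le\frac1j .
\]
So \eqref{eq:test} holds with $\varepsilon_j=1/\sqrt j$, for both $Y$ and $-Y$.
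\end{remark}

\begin{example}[Divergence-free drifts]
Take $\mu$ to be the Lebesgue measure. On $\rr^2$, Remark \ref{rmk:flux} applies to every divergence-free field with $\la X(x),x\ra\to0$ at infinity, whatever the size of its angular part. On the other hand, \eqref{eq:growth} together with a small uniform bound on $F$ is not enough. On $\rr$ with $X=c\,\partial_x$ and $c\ne0$, we have $A=2$ and $F=2|c|$, but $e^{cx}$ is a nonconstant positive solution of $\Delta_Xu=0$.
\end{example}

\section{Green function, capacity and Green formula}\label{sec:green}

\subsection{The minimal Green function}
We recall the standard construction of $g_X$, which rests on the Dirichlet problem, the Harnack inequality and interior estimates (see e.g. \cite{Pi} and \cite[Chapter 4]{Pin}). Assume that $M$ is noncompact and let $\Omega_1\Subset\Omega_2\Subset\cdots$ be an exhaustion by smooth precompact domains. Let $g_n(x,y)\ge0$ be the Dirichlet Green function of $\Delta_X$ on $\Omega_n$ with respect to $\mu$. Thus, for $\psi\in C_c^\infty(\Omega_n)$, the function $G_n\psi=\int g_n(\cdot,y)\psi(y)\,d\mu(y)$ is the solution in $C^\infty(\bar\Omega_n)$ of
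\[
\Delta_XG_n\psi=-\psi\ \text{ in }\Omega_n,\qquad G_n\psi=0\ \text{ on }\partial\Omega_n .
\]
The kernels $g_n$ increase to a limit $g_X$, and $g_{X_\mu}(x,y)=g_X(y,x)$. Either $g_X\equiv\infty$, or $g_X$ is finite off the diagonal. In the second case, for $\psi\ge0$, the functions $G_n\psi$ increase to a smooth solution $G\psi$ of $\Delta_XG\psi=-\psi$ on $M$.

If $M$ is compact, invariance prevents $\Delta_Xu=-\psi$ from having a solution when $\int_M\psi\,d\mu>0$. So there is no positive Green function, and one sets $g_X\equiv\infty$.

\subsection{Smooth cut-offs from the chain rule}
The next lemma takes the place of the mollification in \cite{PPS}. Its $L^1$ bound comes from composing with a convex function, a device familiar from Kato's inequality.

\begin{lemma}\label{lem:cutoff}
If $g_X\equiv\infty$, there is a cut-off sequence $\chi_j\in C_c^\infty(M)$ with $\|\Delta_X\chi_j\|_1\to0$.
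\end{lemma}

\begin{proof}
If $M$ is compact, take $\chi_j\equiv1$. Otherwise, fix $0\le\psi\in C_c^\infty(\Omega_1)$ with $\int_M\psi\,d\mu=1$. Fix also a smooth function $\theta:\rr\to[0,1]$ equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. Define $\Theta\in C^2(\rr)$ by $\Theta''=|\theta''|$ and $\Theta=0$ on $(-\infty,\frac12]$. On $[1,\infty)$, the derivative $\Theta'$ equals the constant $c=\int_\rr|\theta''|$.

By monotone convergence, $G_n\psi\uparrow\infty$ pointwise. Given $j$, Dini's theorem therefore provides $n>j$ such that $h\doteq j^{-1}G_n\psi\ge1$ on $\bar\Omega_j$. The functions $\chi_j\doteq\theta(h)$ and $\Theta(h)$ have compact support in $\Omega_n$, and we extend them by zero. Clearly $\chi_j=1$ on $\Omega_j$. Since $\Delta_Xh=-\psi/j$ and $h\ge1$ on $\supp\psi$, the chain rule gives
\[
\Delta_X\chi_j=\theta''(h)|\nabla h|^2,\qquad
\Delta_X\Theta(h)=|\theta''(h)|\,|\nabla h|^2-\frac cj\,\psi=|\Delta_X\chi_j|-\frac cj\,\psi .
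\]
By invariance, which extends to $C^2_c(M)$ by density, $\Delta_X\Theta(h)$ has integral zero. Hence $\|\Delta_X\chi_j\|_1=c/j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
We show that property 2 implies the other three, and that they all fail without it.

\smallskip
\noindent{\bf $2.\Rightarrow1.$ and $3.$:} Let $\chi_j$ be given by Lemma \ref{lem:cutoff}. For any compact set $K$, it is admissible for $\CAP_{X,\mu}(K)$ when $j$ is large, which proves 3. Moreover, for $v\in W^{1,2}_c(M)$ with $0\le v\le1$,
\[
\E(\chi_j,v)=-\int_Mv\,\Delta_X\chi_j\,d\mu\le\|\Delta_X\chi_j\|_1 ,
\]
so Lemma \ref{lem:test} proves 1.

\smallskip
\noindent{\bf $2.\Rightarrow4.$:} Since $g_{X_\mu}\equiv\infty$ as well, Lemma \ref{lem:cutoff} gives a smooth cut-off sequence $\chi_j^*$ with $\|\Delta_{X_\mu}\chi_j^*\|_1\to0$. Let $w$ be as in 4. By the definition of the distribution $\Delta_Xw$,
\[
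\Big|\int_M\chi_j^*\,\Delta_Xw\,d\mu\Big|=\Big|\int_Mw\,\Delta_{X_\mu}\chi_j^*\,d\mu\Big|\le\|w\|_\infty\|\Delta_{X_\mu}\chi_j^*\|_1\to0 .
\]
Fatou's lemma gives $\|(\Delta_Xw)_-\|_1\le\|(\Delta_Xw)_+\|_1<\infty$. Thus $\Delta_Xw\in L^1(\mu)$, and its integral is zero by dominated convergence.

\smallskip
\noindent{\bf $1.$, $3.$ or $4.\Rightarrow2.$:} Suppose that $g_X\not\equiv\infty$. Take $0\le\psi\in C_c^\infty(\Omega_1)$ with $\int_M\psi\,d\mu=1$, and let $K=\supp\psi$ and $u=G\psi\ge0$. The maximum principle in $\Omega_n\setminus K$ gives $G_n\psi\le\max_KG_n\psi\le\max_Ku$, so $u$ is bounded. Since $\Delta_Xu=-\psi$, the function $u$ violates both 1 and 4.

The same construction for $X_\mu$ gives a bounded smooth function $u^*$ with $\Delta_{X_\mu}u^*=-\psi$. For every $\varphi\in C_c^\infty(M)$ with $\varphi\ge1$ on $K$,
\[
1\le\int_M\varphi\psi\,d\mu=-\int_Mu^*\Delta_X\varphi\,d\mu\le\|u^*\|_\infty\|\Delta_X\varphi\|_1 .
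\]
Hence $\CAP_{X,\mu}(K)\ge1/\|u^*\|_\infty>0$, and 3 fails too.
\end{proof}

\end{document}
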